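\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\Ext}{\underline{\mathrm{Ext}}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hm}{\mathrm H_{\mathfrak m}}
\DeclareMathOperator{\CMreg}{CM.reg}
\DeclareMathOperator{\Extreg}{Ext.reg}
\DeclareMathOperator{\ASreg}{AS.reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\soc}{soc}

\title[Castelnuovo-Mumford Regularity without Dualizing Complexes]{Castelnuovo-Mumford Regularity and AS-regular Algebras without Dualizing Complexes}
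\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an arbitrary connected graded $k$-algebra. We show that the
equality of Castelnuovo-Mumford regularity and Ext-regularity
characterizes Koszul AS-regular algebras. Dong and Wu obtained this for
Noetherian algebras with a balanced dualizing complex. The result comes
from a sharp inequality which involves only the first non-zero local
cohomology module of $A$ and one Tor-group. The same inequality
determines, for every real weight, when the weighted AS-regularity of $A$
vanishes. This answers a question of Kirkman, Won and Zhang. The main tool
is a non-commutative version of Dutta's theorem on free summands of
syzygies. When $A_0$ is only semisimple, we remove the
Auslander-Buchsbaum hypotheses from a theorem of Wu and Yi, and find the
sharp bound on the weight.
\end{abstract}

\maketitle

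\section{Introduction}

The degrees occurring in a graded module $M$ can be measured by local
cohomology, which gives the Castelnuovo-Mumford regularity $\CMreg M$, or
by a minimal free resolution, which gives the Ext-regularity $\Extreg M$.
Over a standard graded polynomial algebra the two numbers agree, by
Eisenbud and Goto \cite{EG}. R\"omer \cite[Theorem 4.1]{Ro} showed that no
other standard graded commutative Noetherian algebra has this property.
The non-commutative theory begins with J{\o}rgensen \cite{Jo1,Jo2}. For a
Noetherian connected graded algebra $A$ with a balanced dualizing complex,
and $M\neq0$ finitely generated, he obtained
\begin{equation}\label{jorgensen}
-\CMreg A\leq \Extreg M-\CMreg M\leq \Extreg k .
\end{equation}
Under the same hypotheses, Dong and Wu \cite[Theorem 5.4]{DW} proved that
the two regularities agree for all such $M$ exactly when $A$ is Koszul and
AS-regular.

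Kirkman, Won and Zhang \cite[Theorem 0.8]{KWZ1} extended this beyond the
Koszul case: such an algebra is AS-regular if and only if
$\ASreg A=\CMreg A+\Extreg k$ is zero. In \cite{KWZ2} they gave the
homological degree a real weight $\xi$ (see Definition \ref{reg}). They
proved that $\ASreg_\xi A=0$ forces $A$ to be AS-regular when $\xi\leq1$ or
$A$ is Cohen-Macaulay, and asked whether these restrictions are needed
\cite[Theorem 0.6 and the question following it]{KWZ2}. Wu and Yi
\cite{WY1,WY2} treated algebras with $A_0$ semisimple. All of these
characterizations assume that $A$ is Noetherian and has a balanced
dualizing complex. The second assumption is a real restriction even for
Noetherian domains \cite[Example 5.1]{KWZ1}.

We show that both assumptions can be dropped. In the next three theorems
$A$ need not even be finitely generated. As in \cite{DW}, no growth
condition is included in the definition of an AS-regular algebra. The
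first result is Theorem \ref{main}.

\medskip
\noindent{\bf Theorem.} For any connected graded $k$-algebra $A$, the
following are equivalent: (1) $\CMreg M=\Extreg M$ for all finitely
generated graded modules $M$; (2) $A$ is Koszul and $\CMreg A=0$; (3) $A$
is Koszul and AS-regular.
\medskip

This follows from a more precise statement (Theorems \ref{gap} and
\ref{weighted}). Let $g$ be the least positive degree in which $A$ is
non-zero, and let $\deg V$ be the supremum of the degrees occurring in a
graded vector space $V$.

\medskip
\noindent{\bf Theorem.} Let $A$ be any connected graded $k$-algebra.

(1) If $d=\depth A<\infty$, then $\deg \Hm^d(A)+\deg\Tor^A_d(k,k)$ is $0$
when $A$ is AS-regular, and is at least $g$ otherwise.

(2) For every $\xi\in\mathbb R$, $\ASreg_\xi A=0$ if and only if $A$ is
AS-regular and $\xi\leq g$.
\medskip

The bound in (1) is attained for all $d$ and $g$. Part (2) answers the
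question of Kirkman, Won and Zhang.

Dong and Wu first show that the dualizing complex has finite projective
dimension. We work instead with the minimal resolution of $k$, and use a
cap product to construct an automorphism of it which vanishes in
homological degrees above $d$. This gives the following criterion
(Theorem \ref{dutta}).

\medskip
\noindent{\bf Theorem.} Let $A$ be a connected graded $k$-algebra such that
each $\Ext^i_A(k,A)$ is right bounded. Then $A$ is AS-regular if and only
if some syzygy of $k$ has a non-zero free direct summand.
\medskip

For commutative Noetherian local rings the corresponding theorem is due to
Dutta \cite[Corollary 1.3]{Du}. The existence of a free summand amounts to
the non-vanishing of $\Ext_A(k,A)\to\Ext_A(k,k)$, a map which has been
studied in rational homotopy theory as the evaluation map \cite{FHT,Mu}.

Finally, let $A_0$ be semisimple. For $A$ Noetherian with a balanced
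dualizing complex, Wu and Yi \cite[Theorem 1.10]{WY2} proved that
$\ASreg_\xi A=0$ for some $\xi\leq1$ implies that $A$ is AS-regular,
provided that the left and right Auslander-Buchsbaum formulas hold over
$A$. We prove the following (Theorem \ref{semisimple} and Example
\ref{order}).

\medskip
\noindent{\bf Theorem.} Let $A$ be an indecomposable $\mathbb N$-graded
algebra with $A_0$ finite dimensional and semisimple. Suppose that $Ae$ has
finite depth for every primitive idempotent $e\in A_0$, as is the case when
$A$ is Noetherian with a balanced dualizing complex. If $\ASreg_\xi A=0$
for some $\xi<2g$, then $A$ is AS-regular. This can fail for $\xi=2g$.
\medskip

In the connected case, the vanishing of $\ASreg_\xi A$ is thus
characterized with no hypothesis. The lower bounds do require finite
depth, and we have not been able to decide whether this is automatic for
Noetherian algebras (Remark \ref{infinite depth}).

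\section{Notations and Preliminaries}

Let $k$ be a field. Throughout, $A=\bigoplus_{i\geq0}A_i$ is a graded
$k$-algebra such that $A_0$ is finite dimensional and semisimple. It is
\emph{connected graded} if $A_0=k$. No other finiteness is assumed unless
stated. Put $\m=A_{\geq1}$, identify $A_0$ with $A/\m$, and set
$$g=\inf\{j>0\mid A_j\neq0\}.$$
If $\m=0$, then $g=\infty$ and all our results are trivial, so we assume
that $\m\neq0$.

Modules are graded left modules unless otherwise stated, and
$A^{\mathrm o}$ is the opposite algebra. The shift is given by
$M(l)_j=M_{l+j}$. We write $\Hom$ and $\Ext$ for the graded Hom and Ext, and
$M^*=\Hom_A(M,A)$. This is a right module by $(fa)(x)=f(x)a$. For a graded
vector space $V$, let $V'$ be its graded dual and
$\deg V=\sup\{j\mid V_j\neq0\}$, with $\deg0=-\infty$. We call $V$
\emph{right bounded} if $\deg V<\infty$.

Simple modules are always placed in degree $0$. Thus the simple left
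(resp.\ right) modules are the $A_0e$ (resp.\ $eA_0$), where $e\in A_0$ is a
primitive idempotent. The graded Nakayama lemma holds for all modules $M$
with $M_j=0$ for $j\ll0$. Hence such a module has a minimal projective
resolution $(P_\cdot,\partial)$, that is, one with
$\partial P_i\subseteq\m P_{i-1}$. A chain endomorphism of $P_\cdot$ which
lifts an automorphism of $M$ is an automorphism. We put $P_i=0$ for $i<0$.
The $n$-th \emph{syzygy} of $M$ is $P_n/\partial P_{n+1}$.

The local cohomology functors $\Hm^i$ are the right derived functors of
$\Gamma_\m(M)=\{x\in M\mid A_{\geq n}x=0\text{ for }n\gg0\}$. For any module
$M$, set
$$a_i(M)=\deg\Hm^i(M),\quad s_i(M)=\deg\Ext^i_A(A_0,M),\quad
t_i(M)=\deg\Tor^A_i(A_0,M),$$
and $\depth M=\inf\{i\mid\Ext_A^i(A_0,M)\neq0\}$.

\begin{definition}[\cite{Jo2,KWZ2,WY2}]\label{reg}
For $\xi\in\mathbb R$, put
$$\CMreg_\xi M=\sup_i\,(a_i(M)+\xi i),\qquad
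\Extreg_\xi M=\sup_i\,(t_i(M)-\xi i),$$
$$\ASreg_\xi A=\CMreg_\xi A+\Extreg_\xi A_0 .$$
The subscript is omitted when $\xi=1$. A connected graded algebra is
\emph{Koszul} if $\Extreg k=0$.
\end{definition}

The sum $-\infty+\infty$ is left undefined, so the equation
$\ASreg_\xi A=0$ includes the assertion that both summands are finite.
Note that $\Extreg_\xi A_0\geq0$. For connected $A$ we have
$\Ext^i_A(M,k)\cong\Tor_i^A(k,M)'$, so $\Extreg M$ is the Ext-regularity of
\cite{Jo2,DW}.

In the minimal resolution $P_\cdot$ of $A_0$, the module $P_i$ is zero in
degrees below $ig$, and $P_1/\m P_1\cong\m/\m^2$. Hence
\begin{equation}\label{trivial module}
s_0(A_0)=0,\qquad s_1(A_0)=-g,\qquad s_i(A_0)\leq-ig\quad\text{for all }i\geq 0.
\end{equation}

The next lemma takes the place of local duality. For $\xi\leq1$ and in the
presence of a balanced dualizing complex, part (3) for finitely generated
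modules is contained in \cite[Theorem 1.3]{WY2}.

\begin{lemma}\label{socle}
Let $M$ be any graded module.

(1) $a_i(M)\leq s_i(M)\leq\max\{a_i(M),\,s_{i-1}(M)-g\}$ for all $i$.

(2) If $d=\depth M<\infty$, then $a_d(M)=s_d(M)>-\infty$. If
$\depth M=\infty$, then $\Hm^i(M)=0$ for all $i$.

(3) If $\xi\leq g$, then $\CMreg_\xi M=\sup_i\,(s_i(M)+\xi i)$.
\end{lemma}

\begin{proof}
Let $(I^\cdot,\partial)$ be a minimal graded injective resolution of $M$.
The module $\soc I^i=\{x\in I^i\mid\m x=0\}$ is semisimple, so it lies in
the essential submodule $\ker\partial$ of $I^i$. Therefore
$\Ext^i_A(A_0,M)\cong\soc I^i$. If $0\neq x\in\Gamma_\m(I^i)$ is homogeneous,
then $Ax$ is right bounded, and its top component lies in $\soc I^i$. Hence
$$\deg\Gamma_\m(I^i)=s_i(M),$$
and so $a_i(M)\leq s_i(M)$.

Now let $0\neq x\in\soc I^i$ be homogeneous of degree $j$. If the class of
$x$ in $\Hm^i(M)$ is non-zero, then $j\leq a_i(M)$. Otherwise
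$x=\partial y$ for some $y\in\Gamma_\m(I^{i-1})$ of degree $j$. Since
$\partial y\neq0$, we have $y\notin\soc I^{i-1}$. Thus $\m y$ is a non-zero
submodule of $\Gamma_\m(I^{i-1})$ lying in degrees $\geq j+g$, and so
$j+g\leq s_{i-1}(M)$. This proves (1), and (2) follows at once.

If $\xi\leq g$, then (1) gives
$$s_i(M)+\xi i\leq\max\{\CMreg_\xi M,\ s_{i-1}(M)+\xi(i-1)\}.$$
As $s_{-1}(M)=-\infty$, induction gives $s_i(M)+\xi i\leq\CMreg_\xi M$ for
all $i$. Together with $a_i(M)\leq s_i(M)$, this proves (3).
\end{proof}

\begin{definition}\label{regular}
Let $S$ be a simple module with minimal projective resolution $P_\cdot$.

(1) The \emph{grade} of $S$ is $\inf\{i\mid\Ext^i_A(S,A)\neq0\}$.

(2) $S$ is \emph{regular of type} $(d,l)$ if each $P_i$ is finitely
generated, $P_i=0$ for $i>d$, and
$$\Ext^i_A(S,A)\cong\begin{cases}0&i\neq d,\\ S^\dagger(l)&i=d,\end{cases}$$
for some simple right module $S^\dagger$. We then write $d=d_S$ and $l=l_S$.

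(3) $A$ is \emph{AS-regular of dimension} $d$ if every simple module $S$ is
regular with $d_S=d$. The $l_S$ are the \emph{Gorenstein parameters} of
$A$. If they are all equal to $l$, then $A$ is \emph{of type} $(d,l)$.
\end{definition}

For connected $A$ this is the usual requirement that $A$ have global
dimension $d$, and that $\Ext^i_A(k,A)$ be $k(l)$ for $i=d$ and zero
otherwise. The finite generation of the $P_i$ is then automatic, by
\cite[Proposition 3.1]{SZ} or by Theorem \ref{dutta} below. If such an
algebra is Noetherian, then it also has finite Gelfand-Kirillov dimension
\cite{SZ}. There are non-Noetherian ones of exponential growth \cite{Zh}.
For Noetherian algebras which are not connected, (3) is the notion used in
\cite{WY2}.

Let $S$ be regular of type $(d,l)$, with $S^\dagger=eA_0$. Then $P^*_\cdot$
is a minimal projective resolution of $S^\dagger(l)$. Hence
$P_d\cong Ae(-l)$, and for every module $M$,
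\begin{equation}\label{duality}
\Ext^i_A(S,M)\cong\Tor^A_{d-i}(S^\dagger,M)(l).
\end{equation}
Since $P_\cdot^{**}\cong P_\cdot$, the right module $S^\dagger$ is regular of
the same type, and it determines $S$. There are equally many simple left
and right modules up to isomorphism. So if all simple modules are regular,
then $S\mapsto S^\dagger$ is a bijection on isomorphism classes. In
particular, $A$ is AS-regular if and only if $A^{\mathrm o}$ is.

\begin{lemma}\label{regular case}
Let $A$ be AS-regular of type $(d,l)$.

(1) If $\xi\leq g$, then $\CMreg_\xi M=\Extreg_\xi M+\xi d-l$ for every
graded module $M$.

(2) $a_d(A)=-l$, $t_d(A_0)=l$, and $\CMreg_\xi A=\xi d-l$ for all $\xi$.

(3) $\ASreg_\xi A=0$ if $\xi\leq g$, and $\ASreg_\xi A\geq\xi-g$ if $\xi>g$.
\end{lemma}

\begin{proof}
By \eqref{duality}, $s_i(M)=t_{d-i}(M)-l$ for all $M$ and $i$. So (1)
follows from Lemma \ref{socle}(3). Taking $M=A$ and using Lemma
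\ref{socle}(1), we get $a_d(A)=-l$ and $a_i(A)=-\infty$ for $i\neq d$.
Taking $M=A_0$, we get $t_d(A_0)=l$ and
$$\Extreg_\xi A_0=l-\xi d+\sup_i\,(s_i(A_0)+\xi i).$$
Thus (2) holds, and $\ASreg_\xi A=\sup_i\,(s_i(A_0)+\xi i)$. Now (3) follows
from \eqref{trivial module}.
\end{proof}

\section{Free summands of syzygies}

This section contains the criterion on which all the main results rest.
For an idempotent $e\in A_0$, we identify $\Ext^i_A(S,Ae)$ with the subspace
$\Ext^i_A(S,A)e$ of the right module $\Ext^i_A(S,A)$.

\begin{proposition}\label{key}
Let $S$ be a simple module of finite grade $d$, with minimal projective
resolution $P_\cdot$. Let $e\in A_0$ be a primitive idempotent. Assume that

(a) there is a non-zero homogeneous class $\zeta\in\Ext^d_A(S,A)e$ with
$\zeta\m=0$;

(b) for some $n$ there is a surjective homogeneous cocycle
$f:P_n\to Ae$.

\noindent Then $S$ is regular.
\end{proposition}

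\begin{proof}
By minimality, every coboundary in $P^*_\cdot$ takes values in $\m$. So $f$
is not a coboundary, and $n\geq d$. Let $z:P_d\to Ae$ be a homogeneous
cocycle representing $\zeta$. Choose a homogeneous $p\in eP_n$ with
$f(p)=e$. Let $Q_\cdot$ be a graded projective resolution of the right
module $eA_0$, with $Q_0=eA$ and $\partial Q_1=e\m$.

\emph{Step 1. Lifting $z$.} Define $\varphi_0:Q_0\to P_d^*$ by
$\varphi_0(q)=zq$. By (a), $\varphi_0(\partial Q_1)$ consists of
coboundaries. The complex $P^*_\cdot$ is exact in degrees less than $d$,
and the $Q_i$ are projective. So we can choose successively homogeneous
right $A$-linear maps $\varphi_i:Q_i\to P_{d-i}^*$ such that
\begin{equation}\label{phi}
\varphi_i(q)\circ\partial=\varphi_{i-1}(\partial q)
\qquad(i\geq1,\ q\in Q_i).
\end{equation}

\emph{Step 2. Lifting $p$.} Put $c_0=e\otimes p\in Q_0\otimes_AP_n$. There
are homogeneous elements $c_i\in Q_i\otimes_AP_{n-i}$ such that
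\begin{equation}\label{c}
(\partial\otimes1)c_i=(1\otimes\partial)c_{i-1}\qquad(i\geq1),
\end{equation}
where no signs are attached to these maps. Indeed, $c_1$ exists because
$\partial p\in\m P_{n-1}$. For $i\geq2$ we have
$$(\partial\otimes1)(1\otimes\partial)c_{i-1}=(1\otimes\partial)^2c_{i-2}=0.$$
The complex $Q_\cdot\otimes_AP_{n-i}$ is exact in positive degrees, so
$c_i$ exists.

\emph{Step 3. The cap product.} For $i\geq0$, write $c_i$ as a finite sum
$\sum_\nu q_{i\nu}\otimes y_{i\nu}$, and define
$$\theta_i:P_{d-i}\longrightarrow P_{n-i},\qquad
\theta_i(x)=\sum_\nu\varphi_i(q_{i\nu})(x)\,y_{i\nu}.$$
This depends only on $c_i$, because $\varphi_i$ is right $A$-linear. Put
$\theta_i=0$ for $i<0$. The $\theta_i$ are left $A$-linear and homogeneous
of one and the same internal degree. By \eqref{phi} and \eqref{c},
$\theta_i\partial=\partial\theta_{i-1}$ for $i\geq1$. This also holds for
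$i\leq0$, since $\theta_0(x)=z(x)p$ and $z\partial=0$. So the $\theta_i$ form
a map $\theta:P_\cdot\to P_\cdot$ which commutes with $\partial$ and raises
homological degree by $n-d$. Moreover,
\begin{equation}\label{factor}
f\theta_0=z .
\end{equation}

\emph{Step 4. $\theta$ is an automorphism.} The map $\theta$ is not
null-homotopic. For if $\theta_0=\partial h+h'\partial$, then $f\partial=0$ and
\eqref{factor} give $z=fh'\partial$, contrary to $\zeta\neq0$. On the other
hand, a chain map from a projective resolution to itself is null-homotopic
if it raises homological degree, or if it preserves homological degree and
induces zero on the module resolved. Hence $n=d$, and $\theta$ induces a
non-zero homogeneous endomorphism of $S$. As $S$ is simple, this
endomorphism has degree $0$ and is bijective. By minimality, $\theta$ is an
automorphism of $P_\cdot$.

Now $\theta$ vanishes on $P_j$ for $j>d$, so $P_j=0$ for $j>d$. For
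$i\geq0$ the map $\theta_i$ is onto, so $P_{d-i}$ is generated by the
finitely many elements $y_{i\nu}$. In particular $P_d=Ap$. Since $p=ep$ and
$f(p)=e$, the map $f$ is bijective, and hence so is $z=f\theta_0$.
Therefore $P_d^*=zA$, and
$$\Ext^d_A(S,A)=\zeta A=\zeta eA_0$$
is a shift of the simple right module $eA_0$. The groups $\Ext^i_A(S,A)$
with $i<d$ vanish by the definition of $d$. Thus $S$ is regular.
\end{proof}

\begin{corollary}\label{simple gap}
Let $S$ be a simple module of finite grade $d$. If $S$ is not regular, then
$$\deg\Ext^d_A(S,A)+t_d(S)\geq g .$$
\end{corollary}

\begin{proof}
Neither summand is $-\infty$, so we may assume that both are finite. Put
$j=\deg\Ext^d_A(S,A)$. Choose a primitive idempotent $e$ and a non-zero
class $\zeta\in\Ext^d_A(S,A)e$ of degree $j$. Then $\zeta\m=0$. Let
$z:P_d\to Ae$ be a cocycle of degree $j$ representing $\zeta$. By
Proposition \ref{key} with $f=z$, the map $z$ is not surjective. So its
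image lies in the unique maximal graded submodule $\m e$ of $Ae$. Since
$P_d$ is generated in degrees $\leq t_d(S)$, there is a homogeneous $x\in P_d$
of degree $\leq t_d(S)$ with $0\neq z(x)\in\m$. Hence $j+t_d(S)\geq g$.
\end{proof}

\begin{theorem}\label{dutta}
A connected graded algebra $A$ is AS-regular if and only if it satisfies
both of the following conditions:

(a) $d=\depth A$ is finite, and some non-zero element of the right module
$\Ext^d_A(k,A)$ is annihilated by $\m$;

(b) some syzygy of $k$ has a non-zero graded free direct summand.

\noindent If each $\Ext^i_A(k,A)$ is right bounded, then (b) implies (a).
\end{theorem}

\begin{proof}
Both conditions hold if $A$ is AS-regular. Condition (b) says that there is
a surjective homogeneous cocycle $P_n\to A$ for some $n$. So the converse
is Proposition \ref{key} with $S=k$ and $e=1$. Such a cocycle is not a
coboundary, so (b) implies $d<\infty$. If $\Ext_A^d(k,A)$ is right bounded,
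then its top component is annihilated by $\m$.
\end{proof}

\begin{remark}
The right boundedness of the $\Ext^i_A(k,A)$ is part of the
$\chi$-condition of \cite{AZ}. Condition (a) cannot be omitted, even for
Noetherian Koszul domains. Rogalski and Sierra \cite{RS} constructed such
algebras which have global dimension $4$, and so satisfy (b), but are not
AS-regular.
\end{remark}

\section{Castelnuovo-Mumford regularity and connected AS-regular algebras}

In this section $A$ is connected graded. We first prove the numerical
criterion, and then derive the main results from it.

\begin{theorem}\label{gap}
Let $A$ be a connected graded algebra with $d=\depth A<\infty$. If $A$ is
AS-regular, then $a_d(A)+t_d(k)=0$. Otherwise
$$a_d(A)+t_d(k)\geq g .$$
\end{theorem}

\begin{proof}
The first statement is Lemma \ref{regular case}(2). By Lemma
\ref{socle}(2), $a_d(A)=\deg\Ext^d_A(k,A)$. So the second statement is
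Corollary \ref{simple gap} for $S=k$.
\end{proof}

\begin{theorem}\label{weighted}
Let $A$ be a connected graded algebra and $\xi\in\mathbb R$.

(1) $\ASreg_\xi A=0$ if and only if $A$ is AS-regular and $\xi\leq g$. In
particular, $\ASreg A=0$ if and only if $A$ is AS-regular.

(2) Suppose that $A$ has finite depth and is not AS-regular. Then
$\ASreg_\xi A\geq g$. If $\xi<g$, then $\ASreg_\xi A=\infty$.
\end{theorem}

\begin{proof}
(2) Let $d=\depth A$. By Theorem \ref{gap},
$$\ASreg_\xi A\geq(a_d(A)+\xi d)+(t_d(k)-\xi d)\geq g .$$
Suppose that $\xi<g$ and $\ASreg_\xi A<\infty$. Whenever
$\Tor^A_i(k,k)\neq0$, we have
$$i(g-\xi)\leq t_i(k)-\xi i\leq\Extreg_\xi k<\infty .$$
So $k$ has finite projective dimension, and its last non-zero syzygy is
free. Also $s_d(A)=a_d(A)<\infty$, so the top component of $\Ext^d_A(k,A)$
is annihilated by $\m$. By Theorem \ref{dutta}, $A$ is AS-regular, a
contradiction.

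(1) If $\ASreg_\xi A=0$, then $\CMreg_\xi A$ is finite. So $A$ has finite
depth by Lemma \ref{socle}(2), and $A$ is AS-regular by (2). The rest is
Lemma \ref{regular case}(3).
\end{proof}

The following is \cite[Theorem 5.4]{DW} with its standing hypotheses
removed, and with the additional conditions (3) and (5).

\begin{theorem}\label{main}
For a connected graded algebra $A$, the following are equivalent:

(1) $\CMreg M=\Extreg M$ for all finitely generated graded modules $M$.

(2) $A$ is Koszul and $\CMreg A=0$.

(3) $d=\depth A$ is finite, $\Hm^d(A)_{>-d}=0$ and $\Tor^A_d(k,k)_{>d}=0$.

(4) $A$ is Koszul and AS-regular.

(5) $\CMreg M=\Extreg M$ for all graded modules $M$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Clearly $\Extreg A=0$. By Lemma \ref{socle}(3) and
\eqref{trivial module}, $\CMreg k=0$. Now take $M=A$ and $M=k$.

(2) $\Rightarrow$ (3). The depth is finite by Lemma \ref{socle}(2). The
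rest holds by definition.

(3) $\Rightarrow$ (4). We have $a_d(A)+t_d(k)\leq0$. By Theorem \ref{gap},
$A$ is AS-regular, necessarily of type $(d,l)$ for some $l$. By Lemma
\ref{regular case}(2), $-l\leq-d$ and $l\leq d$. So $l=d$ and
$\CMreg A=0$. By Lemma \ref{regular case}(3), $\Extreg k=0$.

(4) $\Rightarrow$ (5). Let $A$ be of type $(d,l)$. By Lemma
\ref{regular case}(2) and (3), $l-d=\Extreg k=0$. Now apply Lemma
\ref{regular case}(1).

(5) $\Rightarrow$ (1) is trivial.
\end{proof}

\begin{example}
Let $A=k[x,y_1,\dots,y_d]/(x^2)$, with all variables in degree $g$. Then
$A$ has depth $d$ and is not AS-regular, while $a_d(A)=g-dg$ and
$t_i(k)=ig$ for all $i\geq0$. So the bound in Theorem \ref{gap} is attained
for all $d$ and $g$. For $d=0$ we get $\ASreg_\xi A=g$ for all $\xi\geq g$.
Hence Theorem \ref{weighted}(2) is optimal for every weight.
\end{example}

\begin{remark}\label{infinite depth}
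Finite depth is needed in Theorem \ref{weighted}(2). The polynomial algebra
$A$ on infinitely many variables of degree $1$ is Koszul. It has infinite
depth, since $\m$ contains regular sequences of every length. So
$\ASreg A=-\infty$. We do not know whether a Noetherian connected graded
algebra can have infinite depth. The question has no bearing on Theorem
\ref{weighted}(1) or Theorem \ref{main}.
\end{remark}

When a balanced dualizing complex is available, Theorem \ref{dutta} also
sharpens the upper bound in \eqref{jorgensen}. For a complex $X$ we use the
definitions of \cite{Jo2,DW}:
$$\CMreg X=\sup\{i+j\mid\Hm^i(X)_j\neq0\},\quad
\Extreg X=-\inf\{i+j\mid\Ext^i_A(X,k)_j\neq0\}.$$

\begin{proposition}\label{test}
Let $A$ be a Noetherian connected graded algebra with a balanced dualizing
complex $R$, and suppose that $A$ is not AS-regular. Let $X\not\cong0$ be a
bounded complex with finitely generated cohomology and finite injective
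dimension. Then
$$\Extreg X\leq\CMreg X+\Extreg k-g .$$
In particular, a Noetherian Koszul algebra with a balanced dualizing
complex is AS-regular as soon as $\CMreg X=\Extreg X$ for a single such
$X$.
\end{proposition}

\begin{proof}
We may assume that $r=\Extreg k$ is finite. By \cite[Theorem 6.3]{VdB},
each $\Ext^q_{A^{\mathrm o}}(k,A)$ is right bounded. Apply Theorem
\ref{dutta} to $A^{\mathrm o}$. It shows that every homogeneous $A$-valued
cocycle on the minimal resolution of $k_A$ takes values in $\m$. The $q$-th
term of this resolution is generated in degrees $\leq q+r$. Hence
\begin{equation}\label{lower}
\Ext^q_{A^{\mathrm o}}(k,A)_j=0\qquad\text{for }j<g-q-r .
\end{equation}

The functor $D=R\Hom_A(-,R)$ is a duality between the bounded derived
categories of finitely generated graded left and right modules
\cite[Proposition 3.4]{Ye}. By local duality \cite[Theorem 5.1]{VdB},
$DX\cong R\Gamma_\m(X)'$ and $Dk\cong k$. Thus $c=\CMreg X$ is finite, and
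the $p$-th cohomology of $DX$ vanishes in degrees $<-p-c$. Let $F^\cdot$ be
the minimal free resolution of $DX$. By \cite[Lemma 5.2]{DW}, applied to
$(DX)(-c)$, this bound passes to $F^\cdot$: each $F^p$ is generated in
degrees $\geq-p-c$. Since $X$ has finite injective dimension, $F^\cdot$ is
bounded \cite[Lemma 3.4]{DW}.

By \eqref{lower}, $\Ext^q_{A^{\mathrm o}}(k,F^p)$ vanishes in degrees
$<g-r-c-(p+q)$. The finite filtration of $F^\cdot$ by brutal truncations now
shows that
$$\Ext^n_A(X,k)\cong\Ext^n_{A^{\mathrm o}}(k,F^\cdot)$$
vanishes in degrees $<g-r-c-n$. Hence $\Extreg X\leq c+r-g$.
\end{proof}

\section{Castelnuovo-Mumford regularity and non-connected AS-regular algebras}

We return to an arbitrary finite dimensional semisimple $A_0$. We call $A$
\emph{indecomposable} if $0$ and $1$ are the only idempotents of $A_0$
which are central in $A$. Every $A$ is a finite product of indecomposable
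algebras. The factors have to be treated separately: $k\times k[x]$, with
$\deg x=1$, has $\ASreg=0$ and factors of different dimensions.

The theorem below assumes that each $Ae$ has finite depth. This holds if
$A$ is Noetherian with a balanced dualizing complex $R$. Indeed, in that
case $R\Hom_A(-,R)$ is a duality, and local duality holds (see
\cite[Section 2]{WY2}). So
$R\Gamma_\m(Ae)'\cong R\Hom_A(Ae,R)\not\cong0$, and Lemma \ref{socle}(2)
applies.

\begin{theorem}\label{semisimple}
Let $A$ be indecomposable, and assume that $\depth Ae<\infty$ for every
primitive idempotent $e\in A_0$.

(1) If $\ASreg_\xi A<\min\{g,\,2g-\xi\}$ for some $\xi\in\mathbb R$, then $A$
is AS-regular.

(2) Let $\xi<2g$. Then $\ASreg_\xi A=0$ if and only if $A$ is AS-regular,
its Gorenstein parameters are all equal, and $\xi\leq g$.
\end{theorem}

\begin{proof}
(1) Put $c=\CMreg_\xi A$ and $r=\Extreg_\xi A_0$. Since $c>-\infty$ and
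$r\geq0$, both are finite. The hypothesis reads
\begin{equation}\label{small}
c+r+\max\{0,\xi-g\}<g .
\end{equation}

\emph{Step 1. Every simple module of finite grade is regular.} We use
induction on the grade. Let $S$ have grade $n$, and assume that all simple
modules of smaller grade are regular. Let $e$ be a primitive idempotent.
Suppose that $\Ext^i_A(T,Ae)\neq0$ for a simple module $T$ and some $i<n$.
Then $T$ is regular, $i=d_T$, and $T^\dagger\cong eA_0$. Since $T^\dagger$
determines $T$, there is at most one $i<n$ with $\Ext^i_A(A_0,Ae)\neq0$.
Hence $s_{n-1}(Ae)=-\infty$ or $s_{n-2}(Ae)=-\infty$. In either case, Lemma
\ref{socle}(1) gives
$$s_n(Ae)\leq\max\{a_n(Ae),\,a_{n-1}(Ae)-g\}
\leq c-\xi n+\max\{0,\xi-g\}.$$
This holds for all $e$, so the right hand side also bounds
$\deg\Ext^n_A(S,A)$. As $t_n(S)\leq r+\xi n$, we get from \eqref{small} that
$$\deg\Ext^n_A(S,A)+t_n(S)<g .$$
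By Corollary \ref{simple gap}, $S$ is regular.

\emph{Step 2. Every simple module is regular.} Let $e$ be a primitive
idempotent. Since $\depth Ae<\infty$, we have $\Ext^i_A(S,Ae)\neq0$ for some
$i$ and some simple $S$. By Step 1, $S$ is regular, and then
$S^\dagger\cong eA_0$. So every simple right module has the form
$S^\dagger$. Counting isomorphism classes shows that all simple left
modules are regular.

\emph{Step 3. The numbers $d_S$ are all equal.} If $S^\dagger\cong eA_0$,
put $\sigma S=A_0e$. Then $\sigma$ permutes the isomorphism classes of
simple modules, and the last term of the minimal resolution of $S$ is a
shift of the projective cover of $\sigma S$. Let $d=\max_Sd_S$, and let $V$
be the set of classes with $d_S=d$. For a simple module $T$, each of
$\Tor_j^A(S^\dagger,T)$ and $\Ext^j_A(T,\sigma S)$ is non-zero exactly when a
shift of the projective cover of $\sigma S$ is a summand of the $j$-th term
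of the minimal resolution of $T$. So \eqref{duality} gives, for $S\in V$,
\begin{equation}\label{serre}
\Ext^i_A(S,T)\neq0\iff\Ext^{d-i}_A(T,\sigma S)\neq0 .
\end{equation}

Write $S\to T$ if $\Ext^1_A(S,T)\neq0$, that is, if a shift of $T$ occurs in
$(\m/\m^2)\otimes_{A_0}S$. Suppose that $S\in V$ and $S\to T$. By
\eqref{serre}, $\Ext^{d-1}_A(T,\sigma S)\neq0$, so $d_T\geq d-1$. If
$d_T=d-1$, then $\sigma T\cong\sigma S$, so $T\cong S$, which is absurd.
Hence $T\in V$.

Let $\varepsilon$ be the central idempotent of $A_0$ which acts as $1$ on
the members of $V$ and as $0$ on the other simple modules. We have just
shown that $(1-\varepsilon)(\m/\m^2)\varepsilon=0$. Now $\m^n/\m^{n+1}$ is a
quotient of the $n$-th tensor power of $\m/\m^2$ over $A_0$, and
$\m^n\subseteq A_{\geq n}$. It follows that $(1-\varepsilon)A\varepsilon=0$.
Consequently, for $S\in V$, every term of the minimal resolution of $S$ is
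annihilated by $1-\varepsilon$. This has two consequences. First,
$\sigma(V)\subseteq V$, and so $\sigma(V)=V$. Second,
$\Ext^{d-1}_A(S,T)=0$ for $S\in V$ and $T\notin V$. By \eqref{serre}, there
is therefore no arrow $T\to S$ with $T\notin V$ and $S\in V$. As before,
this gives $\varepsilon A(1-\varepsilon)=0$. Thus $\varepsilon$ is central in
$A$. Hence $\varepsilon=1$, and $A$ is AS-regular of dimension $d$.

(2) Suppose that $\ASreg_\xi A=0$. By (1), $A$ is AS-regular, say of
dimension $d$. We have $t_d(A_0)=\max_Sl_S$ and
$a_d(A)=s_d(A)=-\min_Sl_S$. Hence
$$0=\ASreg_\xi A\geq\max_Sl_S-\min_Sl_S,$$
and the Gorenstein parameters are equal. The inequality $\xi\leq g$ and the
converse implication follow from Lemma \ref{regular case}(3).
\end{proof}

The last example shows that the bound $\xi<2g$ is sharp. In particular, the
question of Kirkman, Won and Zhang has the opposite answer for
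non-connected algebras.

\begin{example}\label{order}
Let $C=k[x,y]$ with $\deg x=\deg y=3$, let $\mathfrak n=(x,y)$, and let
$$A=\begin{pmatrix}C&\mathfrak n(2)\\ C(-2)&C\end{pmatrix},$$
with the multiplication of $M_2(C)$. Then $A_0=k\times k$ and $g=1$. The
algebra $A$ is prime, and is a finite module over its central subalgebra
$C$. So it is Noetherian and indecomposable, it has a balanced dualizing
complex, and its local cohomology may be computed over $C$ (see
\cite[Section 8]{AZ} and \cite[Theorem 6.3]{VdB}). We have
$\mathrm H^1_{\mathfrak n}(\mathfrak n)\cong k$,
$\mathrm H^2_{\mathfrak n}(\mathfrak n)\cong\mathrm H^2_{\mathfrak n}(C)$ and
$\deg\mathrm H^2_{\mathfrak n}(C)=-6$. Hence $a_1(A)=-2$, $a_2(A)=-4$, and
$a_i(A)=-\infty$ for all other $i$. Thus $\CMreg_2A=0$.

Let $e_1,e_2$ be the diagonal matrix units. Then $\m e_1\cong Ae_2(-2)$ and
$\m e_2\cong(Ae_1\otimes_C\mathfrak n)(2)$. Since $Ae_1$ is free over $C$,
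the two simple modules have the minimal resolutions
$$0\longrightarrow Ae_2(-2)\longrightarrow Ae_1\longrightarrow A_0e_1\longrightarrow0,$$
$$0\longrightarrow Ae_1(-4)\longrightarrow Ae_1(-1)^2\longrightarrow Ae_2
\longrightarrow A_0e_2\longrightarrow0 .$$
So $t_i(A_0)=2i$ for $i=0,1,2$, and $\Extreg_2A_0=0$. Therefore
$\ASreg_2A=0$. But $A$ is not AS-regular, because its two simple modules
have different projective dimensions.
\end{example}

\begin{thebibliography}{KWZ2}

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \emph{Noncommutative projective
schemes}, Adv. Math. 109 (1994), 228--287.

\bibitem[DW]{DW} Z.-C. Dong and Q.-S. Wu, \emph{Non-commutative
Castelnuovo-Mumford regularity and AS-regular algebras}, J. Algebra 322
(2009), 122--136. Numbering as in arXiv:0808.0407.

\bibitem[Du]{Du} S. P. Dutta, \emph{Syzygies and homological conjectures},
in: Commutative Algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. 15,
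Springer, 1989, 139--156.

\bibitem[EG]{EG} D. Eisenbud and S. Goto, \emph{Linear free resolutions and
minimal multiplicity}, J. Algebra 88 (1984), 89--133.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas,
\emph{Gorenstein spaces}, Adv. Math. 71 (1988), 92--112.

\bibitem[Jo1]{Jo1} P. J{\o}rgensen, \emph{Non-commutative
Castelnuovo-Mumford regularity}, Math. Proc. Cambridge Philos. Soc. 125
(1999), 203--221.

\bibitem[Jo2]{Jo2} P. J{\o}rgensen, \emph{Linear free resolutions over
non-commutative algebras}, Compos. Math. 140 (2004), 1053--1058.

\bibitem[KWZ1]{KWZ1} E. Kirkman, R. Won and J. J. Zhang, \emph{Homological
regularities and concavities}, arXiv:2107.07474.

\bibitem[KWZ2]{KWZ2} E. Kirkman, R. Won and J. J. Zhang, \emph{Weighted
homological regularities}, arXiv:2204.06679.

\bibitem[Mu]{Mu} A. Murillo, \emph{The evaluation map of some Gorenstein
algebras}, J. Pure Appl. Algebra 91 (1994), 209--218.

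\bibitem[RS]{RS} D. Rogalski and S. J. Sierra, \emph{Some noncommutative
projective surfaces of GK-dimension 4}, arXiv:1101.0737.

\bibitem[Ro]{Ro} T. R\"omer, \emph{On the regularity over positively graded
algebras}, J. Algebra 319 (2008), 1--15.

\bibitem[SZ]{SZ} D. R. Stephenson and J. J. Zhang, \emph{Growth of graded
Noetherian rings}, Proc. Amer. Math. Soc. 125 (1997), 1593--1605.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Existence theorems for dualizing
complexes over non-commutative graded and filtered rings}, J. Algebra 195
(1997), 662--679.

\bibitem[WY1]{WY1} Q.-S. Wu and B. Yi, \emph{Numerical homological
regularities over positively graded algebras}, preprint.

\bibitem[WY2]{WY2} Q.-S. Wu and B. Yi, \emph{Weighted numerical homological
regularities over positively graded algebras}, arXiv:2611.30476.

\bibitem[Ye]{Ye} A. Yekutieli, \emph{Dualizing complexes over
noncommutative graded algebras}, J. Algebra 153 (1992), 41--84.

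\bibitem[Zh]{Zh} J. J. Zhang, \emph{Non-Noetherian regular rings of
dimension 2}, Proc. Amer. Math. Soc. 126 (1998), 1645--1653.

\end{thebibliography}

\end{document}
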